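\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\operatorname{Re}}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rf}[1]{{\bf(\ref{#1})}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\be}{{\bf e}}

\title{\Large\bf OBLIQUE INCIDENCE ON AN ANISOTROPIC IMPEDANCE WEDGE: CLOSED-FORM SOLUTION FOR ALL RATIONAL ANGLES AND AN OBSTRUCTION FOR IRRATIONAL ONES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diffraction of an obliquely incident plane electromagnetic wave by a wedge with two full passive impedance tensors is considered. A closed-form solution is obtained whenever the field occupies an angle $\alpha=p\pi/q$, whether the wedge is concave or convex. It is expressed through Weierstrass integrals on a Riemann surface of genus at most $2p-1$, regardless of $q$. The restriction on the angle is sharp: for almost all impedances and every irrational $\alpha/\pi$, the spectra cannot be built from algebraic functions and solutions of scalar first-order difference equations. For the right-angled concave wedge, Antipov's conjecture on the number of compatibility conditions is proved for passive faces and shown to fail for certain active ones.
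\end{abstract}

\section{Introduction}

A plane electromagnetic wave that meets the edge of an impedance wedge obliquely excites two field components coupled by the boundary conditions. The uncoupled problem of normal incidence was solved for every angle by Maliuzhinets \rf{mal}. At oblique incidence, solutions valid for every angle are known for special impedances that make the functional equations diagonal or triangular \rf{ber}, \rf{lz1}. Fully coupled problems have been solved in particular geometries, notably the half-plane \rf{hur}, \rf{as1}. For the general wedge there are a uniqueness theorem \rf{lya} and reductions to integral equations \rf{lz2}, \rf{dl1}. Daniele and Lombardi \rf{dl2} pointed out that no exact factorization was known for a general angle, even with equal isotropic faces.

The work closest to ours is that of Antipov \rf{ant}, who treated the right-angled concave wedge with diagonal impedance tensors. He used a genus-3 surface whose Jacobi inversion problem reduces to an elliptic one. He noted that the factorization extends to full tensors, without carrying this out. The count of the conditions that fix the free constants was left as a conjecture.

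Here the field occupies the sector $W=\{\rho>0,\ 0<\theta<\alpha\}$, $0<\alpha<2\pi$. On the faces $\Sigma_-$ ($\theta=0$) and $\Sigma_+$ ($\theta=\alpha$),
\begin{equation}
\pm E_z=\eta^\pm_{\rho\rho}ZH_\rho+\eta^\pm_{\rho z}ZH_z,\qquad
\mp E_\rho=\eta^\pm_{z\rho}ZH_\rho+\eta^\pm_{zz}ZH_z,
\label{bc0}
\end{equation}
where $Z$ is the impedance of the medium. As in \rf{ant}, we assume $\eta^\pm_{\rho\rho}\ne0$. The tensors $\eta^\pm$ are passive, that is, $\R(h^*\eta^\pm h)\ge0$ for all $h\in\mathbb C^2$, and are otherwise arbitrary. Our aim is to decide for which angles the problem has a closed-form solution.

Section 2 formulates the problem. In section 3 we reduce it, for any angle, to a single vector Riemann--Hilbert problem (RHP) and show that its partial indices vanish.

Sections 4 and 5 contain the main result, a closed-form solution for every $\alpha=p\pi/q$ (Theorem 5.1). The key step is the construction of two matrices intertwined by the coefficient of the RHP, whose determinant is a polynomial of degree at most four in $\cos qs$. We find them by multiplying coefficients over a full period. This device is familiar from periodic difference operators \rf{mm}, and the degree bound is an analogue of Chambers' relation \rf{cha}. The subsequent passage to a scalar problem on a Riemann surface follows \rf{zve}, \rf{moi}, \rf{as2}.

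In section 6 we show that for almost all impedances no irrational angle admits a reduction to scalar equations (Theorem 6.1). The proof uses a valuation argument of Nishioka \rf{nis}. Section 7 deals with the conjecture of \rf{ant}.

\section{Formulation: diffraction by a wedge of an arbitrary angle}

Let $\I k>0$, $0<\beta<\pi$, $k_0=k\sin\beta$ and $c=\cos\beta$. We suppress the factor $e^{ikz\cos\beta-i\omega t}$ and put $\phi=(E_z,ZH_z)^T$. The incident wave is $\be\,e^{-ik_0\rho\cos(\theta-\theta_0)}$, where $\be\in\mathbb C^2$ and $0<\theta_0<\alpha$. Eliminating the radial components from (\ref{bc0}), as in section 2 of \rf{ant}, gives
\begin{equation}
(\Delta+k_0^2)\phi=0\ \text{ in } W,\qquad
\frac1\rho\frac{\partial\phi}{\partial\theta}+cJ\frac{\partial\phi}{\partial\rho}=\pm ik_0\Gamma_\pm\phi\ \text{ on }\Sigma_\pm,
\label{bvp}
\end{equation}
$$
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
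\Gamma_\pm=\frac{\sin\beta}{\eta^\pm_{\rho\rho}}
\begin{pmatrix}1&\mp\eta^\pm_{\rho z}\\ \pm\eta^\pm_{z\rho}&\det\eta^\pm\end{pmatrix}.
$$
With $h=(ZH_\rho,ZH_z)^T$ we have $\R(\phi^*\Gamma_\pm\phi)=\sin\beta\,\R(h^*\eta^\pm h)$. Passivity therefore means $\Gamma_\pm+\Gamma_\pm^*\ge0$.

Write $s=x+iy$ and introduce the matrices
$$
A_-(s)=I\sin s+\Gamma_--cJ\cos s,\qquad
A_+(s)=I\sin(\alpha-s)+\Gamma_++cJ\cos(\alpha-s),
$$
\begin{equation}
R_-(s)=A_-(-s)A_-(s)^{-1},\qquad R_+(s)=A_+(2\alpha-s)A_+(s)^{-1}.
\label{R}
\end{equation}
They have the following properties.

(a) The two factors in each of $R_\pm$ commute, because $A_-(s)-A_-(-s)$ and $A_+(s)-A_+(2\alpha-s)$ are scalar matrices.

(b) For $0<x<\pi$, the eigenvalues of $A_-(s)$ and $A_+(\alpha-s)$ have positive real parts. Indeed, the matrices $I\sin s\mp cJ\cos s$ are normal, and their eigenvalues have real parts $\sin x\,(\cosh y\pm c\sinh y)>0$. Adding $\Gamma_\mp$ keeps the Hermitian part positive definite.

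(c) As $y\to\epsilon\infty$, $\epsilon=\pm1$,
\begin{equation}
A_-(s)=e^{-i\epsilon s}[C_\epsilon+O(e^{-|y|})],\qquad
A_+(s)=-e^{-i\epsilon(s-\alpha)}[C_\epsilon+O(e^{-|y|})],
\label{asy}
\end{equation}
where $C_\epsilon=\frac12(i\epsilon I-cJ)$ is nonsingular. In particular, both $R_+$ and $R_-$ tend to $C_{-\epsilon}C_\epsilon^{-1}$.

The geometric optics field is
$$
\phi^{go}=\sum_{|\theta-\vartheta|<\pi}\ba_\vartheta\, e^{-ik_0\rho\cos(\theta-\vartheta)},\qquad
\vartheta\in\pm\theta_0+2\alpha\mathbb Z.
$$
Its amplitudes are determined by $\ba_{\theta_0}=\be$ and the reflection laws that follow from (\ref{bvp}),
\begin{equation}
\ba_{-\vartheta}=-R_-(\vartheta)\ba_\vartheta\quad(0<\vartheta<\pi),\qquad
\ba_{2\alpha-\vartheta}=-R_+(\vartheta)\ba_\vartheta\quad(\alpha-\pi<\vartheta<\alpha).
\label{refl}
\end{equation}
We seek a solution of (\ref{bvp}) that is smooth up to the faces for $\rho>0$. At the edge it must be bounded, with $\nabla\phi=O(\rho^{\delta-1})$. At infinity, $\phi-\phi^{go}$ and its gradient, taken off the rays where $\phi^{go}$ jumps, must be $O(e^{-\delta\rho})$. Throughout, $\delta$ denotes a small positive constant.

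There is at most one solution. Let $\be=0$, and let $x_1,x_2$ be Cartesian coordinates. The boundary conditions read $\partial_n\phi-cJ\partial_\tau\phi=ik_0\Gamma_\pm\phi$, where $n$ is the outward normal and $\tau$ the positively oriented tangent. With $k_1=-ik_0$, the Green and Stokes formulas give
$$
\frac1{k_1}\int_W\left[|\nabla\phi|^2-2c\R(\phi_{x_1}^*J\phi_{x_2})\right]
+k_1\int_W|\phi|^2+\sum_\pm\int_{\Sigma_\pm}\phi^*\Gamma_\pm\phi=0 .
$$
Since $|c|<1$ and $\R k_1>0$, every term has nonnegative real part. Hence $\phi=0$.

\section{Vector RHP and Sommerfeld integral representation}

\subsection{Statement of the problem}

Put $\mu=\pi/\alpha$, $a=\alpha/\pi$, $t=\cos\mu s$ and $t_0=\cos\mu\theta_0$. The strips $|x|<\alpha/2$ and $|x-\alpha|<\alpha/2$ are mapped two-to-one onto $D^-=\{\R t>0\}$ and $D^+=\{\R t<0\}$, respectively. Functions analytic in $D^-$ correspond to even functions of $s$, and those analytic in $D^+$ to even functions of $s-\alpha$. The line $x=\alpha/2$ is mapped one-to-one onto the imaginary axis $L$, which we orient upwards.

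\medskip
{\sl RHP. Find vectors $\Phi^\pm(t)$, analytic in $D^\pm$ and H\"older-continuous up to $L\cup\{\infty\}$, such that
\begin{equation}
\Phi^+=G\Phi^-\ \text{ on } L,\qquad
G(t)=\left(\frac{1+t}{1-t}\right)^{1-a}A_+(s)^{-1}A_-(s).
\label{rhp}
\end{equation}}

All powers take their principal values. By (b), $G$ is analytic and nonsingular near $L$. Let $y\to\epsilon\infty$ on the line $x=\alpha/2$. By (b) and (c), the principal arguments of the eigenvalues of $A_\mp$ tend to $\pm\epsilon(\pi-\alpha)/2$. The argument of the scalar factor in (\ref{rhp}) tends to $-\epsilon(\pi-\alpha)$. Hence $\det G$ has index zero. Also, $G=I+O(|t|^{-\delta})$ in sectors around the two ends of $L$, so $G$ is H\"older-continuous on $L\cup\{\infty\}$.

\subsection{The field generated by a solution}

Given a solution of the RHP, define in the two strips
\begin{equation}
S(s)=\frac{(1\mp t)^{1-a}}{t_0-t}A_\pm(s)\Phi^\pm(t).
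\label{S}
\end{equation}
By (\ref{rhp}) the two expressions continue each other. They satisfy the Maliuzhinets equations
\begin{equation}
S(-s)=R_-(s)S(s),\qquad S(2\alpha-s)=R_+(s)S(s),
\label{mal-eq}
\end{equation}
which extend $S$ meromorphically to the plane. All its poles lie in a horizontal strip $|y|<y_0$.

In the strip $0\le x\le\alpha$ the only possible pole is a simple one at $\theta_0$. Denote its residue by $\be$. Any point of the strip $-\pi<x<\alpha+\pi$ is reached from $0\le x\le\alpha$ by reflections in which, by (b), the matrices $R_\pm$ are regular. The poles in the wider strip therefore belong to $\pm\theta_0+2\alpha\mathbb Z$. Comparing (\ref{mal-eq}) with (\ref{refl}) shows that their residues are the $\ba_\vartheta$. By (c), uniformly in every vertical strip,
\begin{equation}
S(s)=-2^aC_\epsilon\Phi(\infty)+O(e^{-\delta|y|}),\qquad y\to\epsilon\infty .
\label{Sinf}
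\end{equation}

Let $\psi=\pi/2-\arg k_0$ and choose $\sigma$ with $\pi/2+|\psi|<\sigma<\pi$. On the lines $x=\pm\sigma$ we have $|e^{-ik_0\rho\cos s}|\le e^{-\delta\rho\cosh y}$. Let $\mathcal T_+$ be the polygonal line through $\sigma+i\infty$, $\sigma+iy_0$, $-\sigma+iy_0$, $-\sigma+i\infty$. Let $\mathcal T$ consist of $\mathcal T_+$ and its image under $s\mapsto-s$. The integral
\begin{equation}
\phi(\rho,\theta)=\frac1{2\pi i}\int_{\mathcal T}e^{-ik_0\rho\cos s}S(s+\theta)\,ds
\label{som}
\end{equation}
does not depend on $\sigma$ and satisfies the Helmholtz equation. We check the remaining conditions.

The operators $\partial_\rho$ and $\rho^{-1}\partial_\theta$ multiply the integrand by $-ik_0\cos s$ and, after integration by parts, by $-ik_0\sin s$. The two boundary operators thus replace $S(s+\theta)$ by constant multiples of $A_-(-s)S(s)$ and $A_+(\alpha-s)S(\alpha+s)$. These functions are even by (a) and (\ref{mal-eq}), so their integrals vanish.

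By the residue theorem, $\phi$ is the sum of the geometric optics waves with $|\theta-\vartheta|<\sigma$ and two integrals over the lines $x=\pm\sigma$. For each $\theta$ we take $\sigma$ from a fixed finite set so that these lines keep a fixed distance from the poles. The two integrals decay exponentially with their gradients, and so do the waves with $\sigma\le|\theta-\vartheta|<\pi$. This gives the condition at infinity.

The constant terms in (\ref{Sinf}) contribute $2^a\Phi(\infty)J_0(k_0\rho)$, where $J_0$ is the Bessel function. The contribution of the remainders is continuous at $\rho=0$. It vanishes there, since the loops can then be moved to infinity. Its gradient is bounded by a multiple of $\int_0^\infty e^{(1-\delta)y-\delta\rho\cosh y}dy=O(\rho^{\delta-1})$.

Thus (\ref{som}) solves the diffraction problem with the incident amplitude $\be$, and
\begin{equation}
\phi|_{\rho=0}=2^a\Phi(\infty).
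\label{edge}
\end{equation}

\subsection{Partial indices}

Put $r(t)=(t+1)/(t-1)$. We use the classical factorization theorem \rf{cg}. A nonsingular $2\times2$ matrix that is H\"older-continuous on $L\cup\{\infty\}$ and whose determinant has index zero can be written as
$$
G=X^+\diag(r^n,r^{-n})\,(X^-)^{-1},\qquad n\in\{0,1,2,\dots\}.
$$
Here $X^\pm$ are analytic in $D^\pm$, and are H\"older-continuous and nonsingular in the closures of $D^\pm$, infinity included.

Suppose that $n\ge1$, and let $X_1^\pm$ be the first columns of $X^\pm$. Then
$$
\Phi^+=\frac{t-t_0}{t-1}X_1^+,\qquad \Phi^-=\frac{t-t_0}{t-1}\,r^{-n}X_1^-
$$
solve the RHP, with $\be=0$ and $\Phi(\infty)\ne0$. By (\ref{edge}) this contradicts uniqueness. Hence $n=0$, and we may normalize the factors by $X^\pm(\infty)=I$. With the Liouville theorem, this proves the following result.

\medskip
{\sl Theorem 3.1. For every $\alpha\in(0,2\pi)$ there is a unique factorization $G=X^+(X^-)^{-1}$ with $X^\pm(\infty)=I$. Every bounded analytic solution of (\ref{rhp}) has the form $X^\pm\bb$, $\bb\in\mathbb C^2$. The diffraction problem has exactly one solution. It is given by (\ref{som}) with
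\begin{equation}
S(s)=\frac{\mu\sin\mu\theta_0}{\cos\mu\theta_0-\cos\mu s}\,\Psi(s)\Psi(\theta_0)^{-1}\be,\qquad
\Psi(s)=(1\mp t)^{1-a}A_\pm(s)X^\pm(t).
\label{sol}
\end{equation}}

The spectrum $S$ does not depend on $k$, so it also gives the limiting solution for real $k$. It remains to find $X^\pm$.

\section{Rational angles: scalar RHP on a Riemann surface}

In sections 4 and 5, $\alpha=p\pi/q$ with $p$ and $q$ coprime. Then $\cos qs=T_p(t)$, where $T_p$ is the Chebyshev polynomial. From now on $\zeta=e^{is}$.

\subsection{Analysis of the matrix $G(t)$}

Passivity is not used in this subsection. For a $2\times2$ matrix $B$, let $\tilde B=(\operatorname{tr}B)I-B$ be its adjugate. This operation reverses products and commutes with conjugation. Define
$$
K(s)=\tilde A_+(s)A_-(s),\qquad H(s)=\tilde K(2\alpha-s)K(s),
$$
\begin{equation}
B_-(s)=H(s-2(q-1)\alpha)\cdots H(s-2\alpha)H(s),\qquad B_+=KB_-K^{-1}.
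\label{B}
\end{equation}
The matrix $G$ is a scalar multiple of $K$. The last factor of $B_-$ is $K$, so both $B_\pm$ are trigonometric polynomials. Their coefficients are polynomials in $c$ and the entries of $\Gamma_\pm$.

Since $\tilde H(s)=H(2\alpha-s)$ and $2q\alpha$ is a period of $H$,
\begin{equation}
B_-(-s)=\tilde B_-(s),\qquad B_-(s-2\alpha)=H(s)B_-(s)H(s)^{-1}.
\label{sym}
\end{equation}
The matrix $K(2\alpha-s)H(s)$ is a scalar multiple of $K(s)$. Therefore
$$
B_+(2\alpha-s)=K(2\alpha-s)H(s)\tilde B_-(s)H(s)^{-1}K(2\alpha-s)^{-1}=\tilde B_+(s).
$$
Thus $B_--\tilde B_-$ is odd in $s$, and $B_+-\tilde B_+$ is odd in $s-\alpha$. They vanish on $\pi\mathbb Z$ and $\alpha+\pi\mathbb Z$, respectively.

If $\det K$ has no real zeros, the similarities in (\ref{B}) and (\ref{sym}) show that both matrices vanish on all of $\pi\mathbb Z+\alpha\mathbb Z=(\pi/q)\mathbb Z$. This case occurs on an open set of parameters, for example when $\Gamma_\pm$ are near large multiples of $I$. The vanishing is a polynomial identity in the parameters, so it always holds. Consequently the traceless matrices
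\begin{equation}
Q_\pm(s)=\frac{B_\pm(s)-\tilde B_\pm(s)}{\sin qs}
\label{Q}
\end{equation}
are polynomials, $Q_-$ in $\cos s$ and $Q_+$ in $\cos(s-\alpha)$. They satisfy $KQ_-=Q_+K$.

We next bound the degree. By (\ref{asy}), $K$ has degree two, and its coefficients of $\zeta^{\pm2}$ are nonzero scalar matrices. Hence $H=\mathrm{const}\cdot\zeta^{-4}\hat H$, where $\hat H=I+H_1\zeta+H_2\zeta^2+\dots$. Define $U(\zeta)=\sum_{j<q}U_j\zeta^j$ by
\begin{equation}
U_0=I,\qquad (e^{-2ij\alpha}-1)U_j=\sum_{l=1}^jH_lU_{j-l},\quad 0<j<q.
\label{rec}
\end{equation}
This is possible because $e^{-2i\alpha}$ is a primitive $q$th root of unity. Then
$$
\hat H(\zeta)=U(e^{-2i\alpha}\zeta)U(\zeta)^{-1}+O(\zeta^q),\qquad\zeta\to0 .
$$
The product in (\ref{B}) telescopes to $B_-=\mathrm{const}\cdot\zeta^{-4q}[I+O(\zeta^q)]$. Thus $B_--\tilde B_-=O(\zeta^{-3q})$, and $Q_-$ has degree at most $2q$ in $\cos s$.

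The function $\det Q_-=\det Q_+$ is even and has degree at most $4q$. By (\ref{sym}) it has the periods $2\pi$ and $2\alpha$, and hence the period $2\pi/q$. It is therefore a polynomial of degree at most four in $\cos qs$.

For special parameters the matrices (\ref{Q}) may vanish identically. They do not vanish for all parameters. To see this, take $c=1/2$, $\Gamma_+=0$, and let $\Gamma_-$ be $\gamma$ times the spectral projector of $J$ for the eigenvalue $i$. The only factor of $\det K$ that depends on $\gamma$ is $\sin s-ic\cos s+\gamma$. Its two roots in $\zeta$ have the product $-1/3$, and one of them tends to infinity with $\gamma$. For large $\gamma$ that root is a simple zero of $\det B_-$, so $B_-$ is not a scalar matrix.

If (\ref{Q}) vanishes for the given parameters, join them to this example by a segment with parameter $\varepsilon\in[0,1]$. The pair (\ref{Q}) is then a nonzero polynomial in $\varepsilon$, and we redefine $(Q_+,Q_-)$ as its lowest nonzero coefficient. The degree bounds, the form of the determinant and the identity $KQ_-=Q_+K$ all pass to the limit $\varepsilon\to0$. We summarize.

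\medskip
{\sl Theorem 4.1. Let $\alpha=p\pi/q$. The construction above gives nonzero traceless matrices $Q_\pm$, analytic as functions of $t$ in $D^\pm$, such that
\begin{equation}
GQ_-=Q_+G\ \text{ on } L,\qquad Q_\pm^2=F(t)I,\qquad F(t)=f(T_p(t)),
\label{int}
\end{equation}
where $f$ is a polynomial of degree at most four.}

\subsection{Statement of the scalar problem}

Write $F=h^2F_0$, where $h$ and $F_0$ are polynomials and $F_0$ has only simple zeros. If $F$ is a perfect square, zero included, we put $F_0=1$ and $w=1$, and let $\mathfrak R$ be the $t$-sphere. Otherwise $\mathfrak R$ is the two-sheeted surface $w^2=F_0(t)$. Since $\deg F\le4p$, its genus satisfies
$$
g\le 2p-1 .
$$
For $P=(t,w)$ we write $P^*=(t,-w)$.

The eigendirections of $Q_\pm$ for the eigenvalue $hw$ are meromorphic on the parts of $\mathfrak R$ over $D^\pm$. They are also algebraic functions of $\zeta$. As $y\to\pm\infty$ they therefore tend exponentially fast to finitely many limits. After a constant change of basis in (\ref{rhp}), none of these limits is the direction $(0,1)^T$.

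Let $v^\pm(P)$ be the eigenvectors with first component $1$. They have finitely many poles and are bounded at infinity. We indent $L$ slightly so that it avoids the projections of these poles and the zeros of $F_0$. This is harmless, because $X^\pm$ continue analytically across $L$. By (\ref{int}),
\begin{equation}
Gv^-=\lambda v^+,\qquad \lambda(P)=G_{11}+G_{12}v_2^-(P)=1+O(|t|^{-\delta}).
\label{lam}
\end{equation}
The function $\lambda$ is H\"older-continuous and has no zeros on the preimage $\mathfrak L$ of $L$. The scalar problem is to find a piecewise meromorphic function $\chi\not\equiv0$ on $\mathfrak R$ with
\begin{equation}
\chi^+=\lambda\chi^-\quad\text{on }\mathfrak L .
\label{sc}
\end{equation}

\subsection{Weierstrass integrals and the Jacobi inversion problem}

Let $\mathfrak R$ have two sheets. Then $\mathfrak L$ consists of two arcs $L_1,L_2$ whose ends lie over $t=\infty$. Fix $\log\lambda$ on $L_j$ to be $0$ at the starting point, and let $2\pi i\nu_j$, $\nu_j\in\mathbb Z$, be its value at the terminal point.

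Let $\mathcal E$ be any divisor of degree $-g$, and denote the point of integration by $(\tau,\omega)$. Jacobi's inversion theorem says that the Abel map from effective divisors of degree $g$ onto the Jacobian is surjective. Hence there are points $P_1,\dots,P_g$ and a finite sum of paths $\mathfrak c$ such that
\begin{equation}
\partial\mathfrak c=\mathcal E+P_1+\dots+P_g,\qquad
\frac1{2\pi i}\int_{\mathfrak L}\log\lambda\,\frac{\tau^jd\tau}{\omega}+\int_{\mathfrak c}\frac{\tau^jd\tau}{\omega}=0,\quad 0\le j<g.
\label{jac}
\end{equation}
The points are found by means of the Riemann $\theta$-function \rf{zve}. For $g=1$ this amounts to inverting one elliptic integral.

Choose $t_*$ with $F_0(t_*)\ne0$ off the projections of $\mathfrak L$ and $\mathfrak c$, and put
\begin{equation}
\chi(P)=\exp\left\{\frac1{2\pi i}\int_{\mathfrak L}\log\lambda\,dW+\int_{\mathfrak c}dW\right\},
\label{chi}
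\end{equation}
$$
dW=\frac12\left[\frac{t-t_*}{\tau-t_*}+\frac w\omega\left(\frac{\tau-t_*}{t-t_*}\right)^g\right]\frac{d\tau}{\tau-t}.
$$
This is the Weierstrass kernel in the variable $1/(t-t_*)$. Away from the points over $t_*$, it differs from the Cauchy kernel in a local parameter by a regular term. This includes the branch points and the points over infinity. The coefficients of its principal part at $t=t_*$ are combinations of the differentials $\tau^jd\tau/\omega$, $j<g$. So (\ref{jac}) makes the exponent in (\ref{chi}) regular there.

By the Sokhotski--Plemelj formulas, $\chi$ solves (\ref{sc}). Its zeros and poles at finite points are those prescribed by $\partial\mathfrak c$. The exponent has at most logarithmic singularities over $t=\infty$, so $\chi$ and $1/\chi$ grow at most like a power of $t$. If there are two points over infinity, let $\infty_j$ be the terminal point of $L_j$. The full divisor of $\chi$ is then
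\begin{equation}
\mathcal E+P_1+\dots+P_g+\nu_1\infty_1+\nu_2\infty_2 .
\label{div}
\end{equation}

\section{Solution to the vector RHP}

\subsection{The case of $4p$ simple zeros}

Suppose that $F$ has $4p$ simple zeros, so that $g=2p-1$ and we may take $h=1$. Then $Q_-$ has degree exactly $2q$. As $t\to\infty$, both $t^{-2p}Q_\pm$ tend to the same nonsingular traceless matrix $Q_\infty$, whose eigenvectors are $v(\infty_1)$ and $v(\infty_2)$. Write
$$
Q_\pm=\begin{pmatrix}l_\pm&m_\pm\\ n_\pm&-l_\pm\end{pmatrix},\qquad
v_2^\pm=\frac{w-l_\pm}{m_\pm}=\frac{n_\pm}{w+l_\pm}.
$$
By our choice of basis, $t^{-2p}m_\pm$ have a common nonzero limit. Let $N$ be the total number of zeros of $m_+$ in $D^+$ and of $m_-$ in $D^-$.

The divisor $\mathcal D$ of the poles of $v^\pm$ has degree $N$. Indeed, over a zero of $m_\pm$ at which $F\ne0$, the function $v_2^\pm$ has a pole of the same order at the point $w=-l_\pm$ and is regular at the other point. At a common zero of $m_\pm$ and $F=l_\pm^2+m_\pm n_\pm$, the zero of $m_\pm$ is simple, and $v_2^\pm$ has a simple pole at the branch point.

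Taking determinants in (\ref{lam}) gives $\lambda(P)\lambda(P^*)=(m_+/m_-)\det G$. Apply the argument principle to $m_\pm/(t\mp1)^{2p}$ in $D^\pm$. Since $\det G$ has index zero, we obtain
$$
\nu_1+\nu_2=N-2p .
$$
Let $\mathcal B$ be the sum of the $4p$ branch points. The divisors
$$
\mathcal E_j=\mathcal D-\mathcal B+\infty_{3-j}-\nu_1\infty_1-\nu_2\infty_2,\qquad j=1,2,
$$
have degree $1-2p=-g$. Let $\chi_j$ be the corresponding functions (\ref{chi}), and put
\begin{equation}
\Phi_j^\pm(t)=\chi_j(P)v^\pm(P)+\chi_j(P^*)v^\pm(P^*).
\label{Phi}
\end{equation}
By (\ref{div}), the only possible singularities of $\chi_jv^\pm$ are simple poles at the branch points, and these cancel in the sum. So $\Phi_j^\pm$ is a bounded analytic solution of (\ref{rhp}). It is nonzero because $v^\pm(P)$ and $v^\pm(P^*)$ are independent.

Theorem 3.1 now gives $\Phi_j^\pm=X^\pm\Phi_j(\infty)$ with $\Phi_j(\infty)\ne0$. Since $\chi_j$ vanishes at $\infty_{3-j}$, the vector $\Phi_j(\infty)$ is a multiple of $v(\infty_j)$. The two limits are therefore independent, and
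\begin{equation}
X^\pm(t)=\big(\Phi_1^\pm(t),\Phi_2^\pm(t)\big)\big(\Phi_1(\infty),\Phi_2(\infty)\big)^{-1}.
\label{X1}
\end{equation}

\subsection{The remaining cases}

We first find a meromorphic solution of $Y^+=GY^-$. If $F$ is not a perfect square, take (\ref{chi}) with any $\mathcal E$ of degree $-g$ and put
\begin{equation}
Y^\pm(t)=\big(\chi(P)v^\pm(P),\ \chi(P^*)v^\pm(P^*)\big)\begin{pmatrix}1&w\\1&-w\end{pmatrix}.
\label{Y1}
\end{equation}
This matrix is unchanged when $P$ and $P^*$ are exchanged, so it is a function of $t$.

If $F$ is a perfect square, put $e_2=(0,1)^T$. By (\ref{lam}),
$$
(v^+,e_2)^{-1}G\,(v^-,e_2)=\begin{pmatrix}\lambda_1&G_{12}\\0&\lambda_2\end{pmatrix},\qquad
\lambda_1=\lambda,\quad\lambda_2=\frac{\det G}\lambda .
$$
Let $\mathcal C[u]=(2\pi i)^{-1}\int_Lu(\tau)(\tau-t)^{-1}d\tau$, and let $\nu_j$ now be the index of $\lambda_j$. Put $u_j=\log(\lambda_jr^{-\nu_j})$ with $u_j(\infty)=0$, and set $\chi_j^+=e^{\mathcal C[u_j]}$, $\chi_j^-=r^{-\nu_j}e^{\mathcal C[u_j]}$. Then we take
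\begin{equation}
Y^\pm=(v^\pm,e_2)\begin{pmatrix}\chi_1^\pm&\chi_1^\pm\,\mathcal C[G_{12}\chi_2^-/\chi_1^+]\\0&\chi_2^\pm\end{pmatrix}.
\label{Y2}
\end{equation}

In both cases $Y^+=GY^-$ and $\det Y\not\equiv0$. The matrices $Y$ and $Y^{-1}$ have finitely many poles and are $O(|t|^{n_0})$ at infinity for some integer $n_0$. Let $d(t)$ be a polynomial that removes the poles of $Y^{-1}$. The matrix $\Pi=dY^{-1}X$ has no jump and no poles, so it is a polynomial of degree at most $n_0+\deg d$. Thus
\begin{equation}
X^\pm(t)=Y^\pm(t)\,\Pi(t)/d(t).
\label{X2}
\end{equation}

The coefficients of $\Pi$ are determined by requiring that the right-hand side have no poles and tend to $I$ at infinity. These are finitely many linear conditions. Indeed, for any polynomial $\Pi$ of the stated degree, $Y\Pi/d$ is $X$ times a rational matrix. The limits $\lim t^{-j}Y\Pi/d$ can therefore be equated to zero successively for $j=2n_0,\dots,1$, and to $I$ for $j=0$. By Theorem 3.1 this linear system has exactly one solution. We have proved the main result.

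\medskip
{\sl Theorem 5.1. Let $\alpha=p\pi/q\in(0,2\pi)$, $0<\beta<\pi$ and $0<\theta_0<\alpha$. Let $\eta^\pm$ be any passive tensors with $\eta_{\rho\rho}^\pm\ne0$. Then the unique solution of the diffraction problem is given by (\ref{som}) and (\ref{sol}), where $X^\pm$ are obtained by algebraic operations, quadratures and Jacobi inversion on a surface of genus at most $2p-1$.

If $F$ has $4p$ simple zeros, the factors are given by (\ref{chi}), (\ref{Phi}) and (\ref{X1}). In every other case they are given by (\ref{X2}), with $Y^\pm$ from (\ref{Y1}) or (\ref{Y2}) and $\Pi$ from a finite, uniquely solvable linear system.}

\medskip
In particular, the surface is at most elliptic for every angle $\pi/q$. For the convex right-angled wedge, $\alpha=3\pi/2$, its genus is at most five.

\section{Irrational angles}

\subsection{Reduction to scalar equations}

Equations (\ref{mal-eq}) imply
\begin{equation}
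S(s+2\alpha)=M(s)S(s),\qquad M(s)=R_+(-s)R_-(s).
\label{dif}
\end{equation}
The matrix $M$ is rational in $\zeta$ and, by (c), equals $I$ at $\zeta=0$. Let $M_N$ be the coefficient of the iterated equation $S(s+2N\alpha)=M_N(s)S(s)$.

To give a precise meaning to the absence of a closed form, we use a notion going back to Franke \rf{fra}. Consider fields $\mathbb C(\zeta)=\mathbb K_0\subset\dots\subset\mathbb K_m$ and a $\mathbb C$-automorphism $\mathsf T$ that maps each of them onto itself, with $\mathsf T\zeta=e^{2iN\alpha}\zeta$ for some $N\ge1$. Each $\mathbb K_{j+1}$ is required to be either algebraic over $\mathbb K_j$, or generated over it by one element $\varphi$ with
$$
\mathsf T\varphi=b_1\varphi+b_0,\qquad b_0,b_1\in\mathbb K_j,\quad b_1\ne0 .
$$
We call (\ref{dif}) {\it Liouvillian} if $\mathsf TS=M_NS$ has a nonzero solution over some such $\mathbb K_m$. The definition admits periodic functions, Maliuzhinets functions and solutions of inhomogeneous scalar equations, on the plane or on Riemann surfaces, in any finite succession.

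If $\alpha=p\pi/q$, equation (\ref{dif}) is Liouvillian. For $N=q$ the shift acts trivially on $\mathbb K_0$, and $M_q$ has an eigenvector over an extension of degree at most two. Along that eigenvector the equation is scalar.

Now let $\alpha/\pi$ be irrational. We claim that (\ref{dif}) is Liouvillian if and only if there is a nonzero polynomial vector $v(\zeta)$ such that
\begin{equation}
M\,v(\zeta)\ \text{ is parallel to }\ v(e^{2i\alpha}\zeta).
\label{line}
\end{equation}
Given $v$, the substitution $S=\varphi v$ leads to a scalar equation, which proves one direction. For the converse we follow the method of \rf{nis}. The ratio $u=S_2/S_1\in\mathbb K_m\cup\{\infty\}$ solves $\mathsf Tu=M_N\cdot u$, where the dot denotes the linear fractional action.

Suppose that, after replacing $\mathsf T$ by a power and $N$ by the corresponding multiple, this equation has a solution $u$ in an algebraic extension of $\mathbb K_{j+1}$ to which $\mathsf T$ extends. The value $\infty$ is allowed. We show that the same holds for $\mathbb K_j$.

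If $\mathbb K_{j+1}$ is algebraic over $\mathbb K_j$, there is nothing to prove. Otherwise $\varphi$ is transcendental, and $\mathbb K_j(\varphi,u)$ is a $\mathsf T$-invariant finite extension of $\mathbb K_j(\varphi)$. Since $b_1\ne0$, $\mathsf T$ permutes its finitely many places over $\varphi=\infty$. A power of $\mathsf T$ fixes one of them and acts on its residue field, which is finite over $\mathbb K_j$. The value of $u$ at this place solves the iterated equation, because the coefficient lies in $GL_2(\mathbb K_0)$.

By induction we may take $u$ algebraic over $\mathbb C(\zeta)$. The branch points of the field $\mathbb C(\zeta,u)$ form a finite set invariant under an irrational rotation. They can only be $0$ and $\infty$, so this field is $\mathbb C(\zeta^{1/n})$ for some $n$.

A recursion of the form (\ref{rec}), now solvable for all $j$, gives a formal series $U=I+O(\zeta)$ with $U(e^{2i\alpha}\zeta)=MU(\zeta)$. Then $U^{-1}\cdot u$ is either $\infty$ or a $\mathsf T$-invariant Laurent series in $\zeta^{1/n}$. Since $\mathsf T$ multiplies $\zeta^{1/n}$ by a number that is not a root of unity, $U^{-1}\cdot u$ is constant. Hence $u$ contains only integer powers of $\zeta$, so it is rational, and it solves the equation with $N=1$. This is (\ref{line}).

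\subsection{A necessary condition on the angle}

Let $\zeta_1,\dots,\zeta_4$ and $\zeta_5,\dots,\zeta_8$ be the roots in $\zeta$, with multiplicity, of $\det A_-(s)$ and $\det A_+(\alpha-s)$. They are nonzero and do not depend on $\alpha$. We call the faces {\it nonresonant} if each of the finitely many numbers
\begin{equation}
\zeta_1^{n_1}\zeta_2^{n_2}\cdots\zeta_8^{n_8},\qquad n_j\in\{0,1,2\},
\label{prod}
\end{equation}
either has modulus different from one or is a root of unity.

Let $v$ satisfy (\ref{line}), have coprime components and have degree $d$. Write $R_-v=r_-v'$, where $r_-$ is a rational function and $v'$ is a polynomial vector of degree $d'$ with coprime components. Since $R_+(s)R_+(2\alpha-s)=I$, condition (\ref{line}) gives
\begin{equation}
R_-v(\zeta)=r_-(\zeta)v'(\zeta),\qquad R_+v(\zeta)=r_+(\zeta)v'(e^{-2i\alpha}\zeta)
\label{rr}
\end{equation}
with a rational function $r_+$. By (c), $R_+$ and $R_-$ have the same nonsingular value at $\zeta=0$, and likewise at $\zeta=\infty$. Therefore
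$$
r_+(0)=r_-(0)\ne0,\qquad r_\pm\sim c_\pm\zeta^{d-d'}\quad(\zeta\to\infty),\qquad c_+=e^{2id'\alpha}c_- .
$$

The vectors $v$ and $v'$ never vanish. By (\ref{R}), the poles of $r_-$ are therefore among the $\zeta_j$ and its zeros among the $1/\zeta_j$, $j\le4$, with multiplicity. Similarly, the poles of $r_+$ are among the $e^{i\alpha}/\zeta_j$ and its zeros among the $e^{i\alpha}\zeta_j$, $j\ge5$. For some $n_j\in\{0,1,2\}$ we thus have
$$
\frac{r_-(0)}{c_-}=(-1)^{d-d'}\prod_{j\le4}\zeta_j^{-n_j},\qquad
\frac{r_+(0)}{c_+}=(-e^{i\alpha})^{d-d'}\prod_{j\ge5}\zeta_j^{n_j}.
$$
Comparing these formulas gives
\begin{equation}
e^{i(d+d')\alpha}\,\zeta_1^{n_1}\cdots\zeta_8^{n_8}=1 .
\label{res}
\end{equation}

For nonresonant faces and irrational $\alpha/\pi$, this forces $d=d'=0$. Then $v$ and $v'$ are constant, and by (a) the vectors $A_-(-s)v$ and $A_-(s)v'$ are parallel. With $E(s)=\Gamma_--cJ\cos s$ this reads
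$$
(\det E-\sin^2s)\det(v,v')+\sin s\,[\det(Ev,v')-\det(v,Ev')]=0 .
$$
The even and odd parts vanish separately. The factor $\det E-\sin^2s$ has the leading term $(1+c^2)\cos^2s$, so $v'$ is parallel to $v$. The odd part then shows that $v$ is an eigenvector of $E(s)$ for all $s$, and hence of $\Gamma_-$ and $cJ$. The second equation in (\ref{rr}) gives the same for $\Gamma_+$. Conversely, a common eigenvector of these three matrices satisfies (\ref{line}).

For fixed $\beta$, almost all pairs $(\Gamma_+,\Gamma_-)\in\mathbb C^8$ are nonresonant. Indeed, the numbers (\ref{prod}) are the roots of a monic polynomial whose coefficients are polynomials in the entries of $\Gamma_\pm$. Off a proper algebraic set these roots are locally analytic. A nonconstant branch has modulus one only on a set of measure zero. The value of a constant branch is a root for all $\Gamma_\pm$, and in particular for $\Gamma_\pm=0$. There $\zeta_j^2=(1\pm c)/(1\mp c)$, so this value is real, and it has modulus one only if it is $\pm1$. Finally, almost no pair has a common eigenvector. We summarize.

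\medskip
{\sl Theorem 6.1. (i) For irrational $\alpha/\pi$, equation (\ref{dif}) is Liouvillian if and only if (\ref{line}) has a nonzero polynomial solution.

(ii) For nonresonant faces, it is Liouvillian if and only if $\alpha/\pi$ is rational or $\Gamma_+$, $\Gamma_-$ and $J\cos\beta$ have a common eigenvector.

(iii) For every $\beta$ and almost every pair of impedance tensors, the angles for which it is Liouvillian are exactly the rational multiples of $\pi$.}

\medskip
As an example, take oblique incidence ($c\ne0$) and equal isotropic faces, $\eta^\pm=\eta I$ with $\eta^2\ne1$. There is no common eigenvector, and both determinants equal
$$
(\sin\beta\sin s+\eta)(\sin\beta\sin s+\eta^{-1}).
$$
The numbers (\ref{prod}) have the form $\pm\zeta'^{\,j}\zeta''^{\,l}$, $j,l\in\mathbb Z$, where $\zeta'$ and $\zeta''$ are roots of the two factors. Letting $\eta\to\infty$ and $\eta\to0$ shows that such a product is constant only if $j=l=0$. The faces are thus nonresonant for almost every complex $\eta$. They are also nonresonant for every real $\eta\in[\sin\beta,1/\sin\beta]$, since then all the $\zeta_j$ are purely imaginary. In these cases of the problem raised in \rf{dl2}, a reduction to scalar equations exists exactly for the rational angles.

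\section{Right-angled concave wedge: compatibility conditions}

Let $\alpha=\pi/2$. The unknowns in \rf{ant} are the Laplace transforms of $\phi$ on the faces $\Sigma_\pm$, which we denote by $V_\pm(\xi_\pm)$. They are analytic in the upper half-plane, apart from at most simple poles at $\xi_+=k_0\sin\theta_0$ and $\xi_-=k_0\cos\theta_0$. They are continuous up to the real axis and are $O(1/\xi_\pm)$ at infinity. After elimination of the normal derivatives, the functional equations of \rf{ant} read
\begin{equation}
(\xi_-I+k_0\Gamma_++c\xi_+J)V_+(\xi_+)+(\xi_+I+k_0\Gamma_--c\xi_-J)V_-(\xi_-)=0,
\label{glob}
\end{equation}
where $\xi_+^2+\xi_-^2=k_0^2$.

Subtracting the equations for $\xi_+$ and $-\xi_+$ expresses $V_-$ through $V_+$. This is the compatibility condition of section 5.4 of \rf{ant}. Substituting it back gives RHP 1 of that paper, and exchanging the faces gives RHP 2. A pair of solutions of these two problems is thus compatible exactly when (\ref{glob}) holds for real $\xi_+$ and $\I\xi_->0$.

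The general solutions in \rf{ant} contain $\kappa+\hat\kappa+6$ constants, where $2\kappa$ and $2\hat\kappa$ are the total indices of the two problems. The conjecture is that compatibility imposes $\kappa+\hat\kappa+4$ conditions, so that exactly two constants remain.

Put $\xi_-=k_0\cos s$ and $\xi_+=k_0\sin s$. Then (\ref{glob}) becomes $A_+V_++A_-V_-=0$. The function $\xi_-$ maps the curvilinear strip
$$
\Omega=\{s:\ |x+\arctan(\tan\psi\tanh y)|<\pi/2\}
$$
two-to-one onto the upper half-plane, and $\xi_+$ does the same for $\Omega+\pi/2$. These strips overlap. They contain the lines $x=0$ and $x=\pi/2$, respectively, and together they cover $0\le x\le\pi/2$.

For a compatible pair, (\ref{glob}) holds on one boundary curve of the overlap, and hence throughout it. So $S=A_-V_-=-A_+V_+$ is analytic in $0\le x\le\pi/2$, except for at most a simple pole at $\theta_0$, and is bounded at infinity. The vector $A_-^{-1}S$ is even in $s$, and $A_+^{-1}S$ is even in $s-\pi/2$. By (b) and (c), formula (\ref{S}) then defines a bounded analytic solution of (\ref{rhp}). By Theorem 3.1, $S$ has the form (\ref{sol}).

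Conversely, for $S$ given by (\ref{sol}) put
$$
V_-=A_-^{-1}S=\frac{S(s)-S(-s)}{2\sin s},\qquad
V_+=-A_+^{-1}S=\frac{S(\pi-s)-S(s)}{2\cos s}.
$$
The closure of $\Omega$ lies in $|x|<\pi$. By section 3.2, these vectors have the required analyticity, poles and decay. They satisfy (\ref{glob}) identically, and therefore both RHPs and the compatibility condition. This proves the conjecture in the following form.

\medskip
{\sl Theorem 7.1. For passive tensors, diagonal or not, and every $\beta\in(0,\pi)$, the compatible pairs $(V_+,V_-)$ form a space of dimension two. They are parametrized by the incident amplitude $\be$.}

\medskip
Passivity cannot be dropped. Let $\beta=\pi/2$, $k_0=i$ and $\Gamma_\pm=-2^{-1/2}I$. For every $\bb\in\mathbb C^2$, the vectors $V_\pm=\bb/(\xi_\pm+i/\sqrt2)$ satisfy (\ref{glob}) and have no poles in the upper half-plane. Together with the two plane-wave pairs found in section 7 of \rf{ant}, they give four independent compatible pairs.

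\section*{Conclusions}

Oblique incidence on a wedge with full passive impedance tensors has been solved in closed form for every angle $p\pi/q<2\pi$. The solution uses a surface of genus at most $2p-1$, and all degenerations of that surface are covered. For almost all impedances, the rational angles are the only ones for which the problem reduces to scalar difference equations. For the right-angled concave wedge, the conjectured count of compatibility conditions holds for passive faces and can fail for active ones.

Two cases have been left aside. Faces with $\eta_{\rho\rho}=0$ are not covered. For resonant faces at irrational angles we have the criterion (\ref{line}), but no explicit list of the solvable cases. No numerical computations are reported.

\vspace{.2in}
\centerline{\Large\bf References}

\begin{enumerate}

\item\label{mal} G. D. Maliuzhinets, Excitation, reflection and emission of surface waves from a wedge with given face impedances, {\it Sov. Phys. Dokl.} {\bf 3} (1958) 752--755.

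\item\label{ber} J. M. L. Bernard, Diffraction at skew incidence by an anisotropic impedance wedge in electromagnetism theory: a new class of canonical cases, {\it J. Phys. A} {\bf 31} (1998) 595--613.

\item\label{lz1} M. A. Lyalinov and N. Y. Zhu, Exact solution to diffraction problem by wedges with a class of anisotropic impedance faces: oblique incidence of a plane electromagnetic wave, {\it IEEE Trans. Antenn. Propag.} {\bf 51} (2003) 1216--1220.

\item\label{hur} R. A. Hurd and E. L\"uneburg, Diffraction by an anisotropic impedance half plane, {\it Canad. J. Phys.} {\bf 63} (1985) 1135--1140.

\item\label{as1} Y. A. Antipov and V. V. Silvestrov, Electromagnetic scattering from an anisotropic impedance half plane at oblique incidence: the exact solution, {\it Quart. J. Mech. Appl. Math.} {\bf 59} (2006) 211--251.

\item\label{lya} M. A. Lyalinov, Diffraction of an electromagnetic plane wave obliquely incident on the edge of an impedance wedge: uniqueness of the classical solution, {\it J. Math. Sci.} {\bf 111} (2002) 3732--3736.

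\item\label{lz2} M. A. Lyalinov and N. Y. Zhu, Diffraction of a skew incident plane electromagnetic wave by an impedance wedge, {\it Wave Motion} {\bf 44} (2006) 21--43.

\item\label{dl1} V. G. Daniele and G. Lombardi, Wiener--Hopf solution for impenetrable wedges at skew incidence, {\it IEEE Trans. Antenn. Propag.} {\bf 54} (2006) 2472--2485.

\item\label{dl2} V. G. Daniele and G. Lombardi, Impedance wedge diffraction at skew incidence, {\it Progress in Electromagnetics Research Symposium} (Hawaii, 2003) 188.

\item\label{ant} Y. A. Antipov, Diffraction of an obliquely incident electromagnetic wave by an impedance right-angled concave wedge, arXiv:1304.3968 (2013).

\item\label{mm} P. van Moerbeke and D. Mumford, The spectrum of difference operators and algebraic curves, {\it Acta Math.} {\bf 143} (1979) 93--154.

\item\label{cha} W. G. Chambers, Linear-network model for magnetic breakdown in two dimensions, {\it Phys. Rev.} {\bf 140} (1965) A135--A143.

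\item\label{zve} E. I. Zverovich, Boundary value problems in the theory of analytic functions in H\"older classes on Riemann surfaces, {\it Russian Math. Surveys} {\bf 26} (1971) 117--192.

\item\label{moi} N. G. Moiseev, Factorization of matrix functions of special form, {\it Sov. Math. Dokl.} {\bf 39} (1989) 264--267.

\item\label{as2} Y. A. Antipov and V. V. Silvestrov, Factorization on a Riemann surface in scattering theory, {\it Quart. J. Mech. Appl. Math.} {\bf 55} (2002) 607--654.

\item\label{nis} S. Nishioka, Solvability of difference Riccati equations by elementary operations, {\it J. Math. Sci. Univ. Tokyo} {\bf 17} (2010) 159--178.

\item\label{cg} K. Clancey and I. Gohberg, {\it Factorization of Matrix Functions and Singular Integral Operators} (Birkh\"auser, Basel, 1981).

\item\label{fra} C. H. Franke, Solvability of linear homogeneous difference equations by elementary operations, {\it Proc. Amer. Math. Soc.} {\bf 17} (1966) 240--246.

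\end{enumerate}

\end{document}
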